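\documentclass[aps,prd,preprint]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Gauged Lifshitz scalar field theories with exact duality\\
and a Schwinger limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We construct two-dimensional gauged Lifshitz scalar field theories
  in which the source current is exactly dual to the Noether current,
  and which reduce continuously to the bosonized Schwinger model.
  Earlier models have only one of these two properties. The exactly
  dual current obeys a deformed conservation law, so that its coupling
  is invariant under a deformed gauge transformation and no
  Wess-Zumino field is needed. The resulting theory has a positive
  Hamiltonian and a single massive mode for any integer Lifshitz
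  index, and we determine all quadratic gauge field actions compatible
  with this coupling. The construction extends to convex derivative
  self-interactions, for which the quantum mass gap is exactly the
  Schwinger mass. For a class of these interactions, the real-time
  correlation functions converge to those of the Schwinger model at an
  explicit rate, uniformly in the volume and in the UV cutoff.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Scalar field theories of the Lifshitz type scale anisotropically at
short distances, $x\to sx$ and $t\to s^z t$. They first appeared in
the theory of multicritical points~\cite{Lifshitz,HLS}, and they are
the simplest examples of the mechanism behind Ho\v{r}ava's proposal
for gravity~\cite{Horava}. Higher spatial derivatives improve the UV
behavior without higher time derivatives, while the two-derivative
term restores the Lorentz invariance in the IR.

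In two dimensions, the Schwinger model (SM)~\cite{Schwinger} suggests
a way to attach a gauge field to such a scalar. In the bosonized
SM~\cite{CJS}, the shift symmetry of a real scalar has a Noether
current $J_{\rm N}^\mu$, which is the axial current, and the gauge
field couples to the source current
\begin{equation}
  \label{duality}
  J_{\rm S}^\mu=\epsilon^{\mu\nu}J^{\rm N}_\nu .
\end{equation}
This duality and the axial anomaly produce a single boson, whose mass
equals the coupling $e>0$ in our normalization.

Eune, Kim and Son~\cite{EKS} applied this prescription to the free
$z=2$ Lifshitz scalar with a higher-derivative coefficient $\beta$.
They found that the current~\eqref{duality} is not conserved, and they
were led to two alternatives. If only one component of
Eq.~\eqref{duality} is imposed, the theory has one massive mode and
tends to the SM as $\beta\to0$. If both components are imposed, their
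construction needs a Wess-Zumino (WZ) field and a further constraint.
The theory then has a second degree of freedom, its Hamiltonian is
positive in the range $\beta\ge 1/(4e^2)$, and the SM is not
recovered. Son and Kim~\cite{SK} later derived one of the
partial-duality models from the minimal coupling of fermions, and they
also treated the chiral coupling. To our knowledge, no model with both
the exact duality and the SM limit is known, and neither a higher $z$
nor a self-interaction has been treated in this setting.

In this paper, we show that the two properties are compatible for
every integer $z\ge2$, also in the presence of self-interactions. The
key observation is that the current~\eqref{duality} satisfies a
conservation law of higher order in the spatial derivative. It
therefore couples to a gauge field whose transformation contains
higher derivatives. Such gauge fields are known from the study of
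fractons: Bulmash and Barkeshli~\cite{BB} defined them for a general
differential operator in the Gauss law, and the two-dimensional dipole
case, with its relation to the Lifshitz scalar, was studied in
Ref.~\cite{GLSS}. We borrow this structure and show that the exact
duality forces it.

In section~\ref{sec:maxwell}, we explain why auxiliary or WZ fields
cannot help as long as the Maxwell term and the usual anomaly are
kept. In section~\ref{sec:free}, we construct the model with the exact
duality, show that it has one massive mode and a positive Hamiltonian
for all $\beta>0$, and classify its quadratic gauge field actions. The
construction is extended to self-interacting scalars in
section~\ref{sec:int}. In section~\ref{sec:quantum}, we quantize the
interacting theory, obtain its exact mass gap, and bound the
difference between its correlation functions and those of the SM.
Section~\ref{sec:conclusion} contains a summary and the limitations of
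these results.

\section{Gauged Lifshitz scalar with the Maxwell term}
\label{sec:maxwell}

We use the conventions $\eta_{00}=1$ and $\epsilon_{01}=1$ of
Ref.~\cite{EKS}, and write $\dot\phi=\partial_t\phi$ and
$\phi'=\partial_x\phi$. The duality~\eqref{duality} then reads
\begin{equation}
  \label{duality:comp}
  J_{\rm S}^0=J_{\rm N}^1,\qquad J_{\rm S}^1=J_{\rm N}^0 .
\end{equation}
Space is a circle of length $L$, and $\phi$ is a noncompact real
field. The free Lifshitz action with an integer index $z\ge2$ is
\begin{equation}
  \label{S:L}
  S_{\rm L}=\frac12\int d^2x\,\bigl(\dot\phi^2-\phi'K\phi'\bigr),
  \qquad K=1+\beta(-\partial_x^2)^{z-1},
\end{equation}
with $\beta>0$. In momentum space, $K$ stands for $1+\beta k^{2z-2}$.
The Noether current of the shift $\delta\phi=\mathrm{const.}$ and its
dual are
\begin{equation}
  \label{currents}
  J_{\rm N}^\mu=(\dot\phi,\,-K\phi'),\qquad
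  J_{\rm S}^\mu=(-K\phi',\,\dot\phi).
\end{equation}
For $z=2$, these are the auxiliary-field action and the currents of
Ref.~\cite{EKS}, with the auxiliary field $\lambda=-\phi''$ eliminated
before gauging. As noted there,
$\partial_\mu J_{\rm S}^\mu=(1-K)\dot\phi'$ does not vanish.

One might hope to repair this by a better choice of additional fields.
Consider an action $S_{\rm m}+\frac12\int d^2x\,F_{01}^2$, where
$F_{01}=\dot A_1-A_0'$ and $S_{\rm m}$ may contain any fields,
derivatives and interactions. Suppose that the full source current,
$J_{\rm S}^\mu=-e^{-1}\delta S_{\rm m}/\delta A_\mu$, is dual to a
current with the usual anomaly, $\partial_\mu J_{\rm N}^\mu=eF_{01}$.
The Maxwell equations are
\begin{equation}
  F_{01}'=eJ_{\rm S}^0,\qquad \dot F_{01}=-eJ_{\rm S}^1 .
\end{equation}
Combining them with the duality and then with the anomaly, we get
\begin{equation}
  \label{nogo}
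  J_{\rm N}^\mu=-\frac1e\,\partial^\mu F_{01},\qquad
  (\Box+e^2)F_{01}=0 .
\end{equation}
This is the standard derivation of the Schwinger mass, reviewed for
instance in Ref.~\cite{DJP}. What matters here is that it never uses
the Lorentz invariance of $S_{\rm m}$. Under these assumptions, a mode
with $\omega^2\ne k^2+e^2$ can carry neither a current nor a field
strength. The exact-duality model of Ref.~\cite{EKS} avoids
Eq.~\eqref{nogo} only because its multiplier field enters the Gauss
law and the anomaly equation. We will instead leave the scalar action
and its coupling untouched, and change the action of the gauge field.

\section{Gauged Lifshitz scalar with the deformed gauge symmetry}
\label{sec:free}

The source current in Eq.~\eqref{currents} satisfies
\begin{equation}
  \label{identity}
  \partial_tJ_{\rm S}^0+K\partial_xJ_{\rm S}^1=0
\end{equation}
identically, without the equation of motion. Accordingly, an
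integration by parts gives
\begin{equation}
  \label{E}
  -e\int d^2x\,J_{\rm S}^\mu A_\mu=e\int d^2x\,\phi\,\cE,\qquad
  \cE\equiv\dot A_1-KA_0' .
\end{equation}
The field strength $\cE$ is invariant under the local transformation
\begin{equation}
  \label{gauge}
  \delta A_0=\frac1e\dot\Lambda,\qquad
  \delta A_1=\frac1eK\Lambda',\qquad \delta\phi=0 .
\end{equation}
We therefore take the gauge invariant action
\begin{equation}
  \label{S:free}
  S=S_{\rm L}+\int d^2x\left(-eJ_{\rm S}^\mu A_\mu+\frac12\cE^2\right).
\end{equation}
It is local and polynomial in $\beta$, and its only fields are $\phi$
and $A_\mu$. At $\beta=0$, the action, the currents and the gauge
transformation are those of the bosonized SM.

The equations of motion are
\begin{align}
  &\partial_\mu J_{\rm N}^\mu=\ddot\phi-K\phi''=e\cE, \label{eom:phi}\\
  &K\partial_x(\cE+e\phi)=0,\qquad \partial_t(\cE+e\phi)=0 .
  \label{eom:A}
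\end{align}
The conserved Noether current of the gauged theory is
$j^\mu=J_{\rm N}^\mu+e(-A_1,KA_0)$. As in the SM, its gauge invariant
part is $J_{\rm N}^\mu$, and Eq.~\eqref{eom:phi} is the axial anomaly.
Both components of the duality~\eqref{duality:comp} hold between this
current and the source current.

The operator $K$ is invertible, so that Eq.~\eqref{eom:A} gives
$\cE=-e(\phi-c)$ with a constant $c$. Then Eq.~\eqref{eom:phi} becomes
\begin{equation}
  \label{eom:E}
  \left[\Box+\beta(-\partial_x^2)^z+e^2\right]\cE=0,
\end{equation}
which describes one massive mode with the frequency
\begin{equation}
  \label{omega}
  \omega_k=\sqrt{e^2+k^2+\beta k^{2z}} .
\end{equation}

To confirm the counting and to find the energy, we apply the Dirac
method~\cite{Dirac}. The momenta conjugate to $A_0$, $A_1$ and $\phi$
are
\begin{equation}
  \Pi^0=0,\qquad \Pi^1=\cE,\qquad \Pi_\phi=\dot\phi-eA_1 .
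\end{equation}
It is convenient to introduce
\begin{equation}
  \label{pG}
  p=\Pi_\phi+eA_1,\qquad G=\Pi^1+e\phi .
\end{equation}
Since
$\Pi_\phi\,\delta\phi+\Pi^1\delta A_1
=p\,\delta\phi+G\,\delta A_1-e\,\delta(\phi A_1)$, the pairs
$(\phi,p)$ and $(A_1,G)$ are canonical. In these variables, the
canonical Hamiltonian is
\begin{equation}
  \label{H:c}
  H_c=\int dx\left[\frac12p^2+\frac12\phi'K\phi'
  +\frac12(G-e\phi)^2-A_0KG'\right].
\end{equation}
The primary constraint and the secondary constraint that follows from
it are
\begin{equation}
  \Omega_1\equiv\Pi^0\approx0,\qquad \Omega_2\equiv KG'\approx0 .
\end{equation}
Because $A_1$ is absent from $H_c$, the field $G$ is time independent
and there are no further constraints. The two constraints commute, so
they are first class, and $6-2\times2=2$ phase space variables per
point remain, namely $(\phi,p)$. There is also one global pair,
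$\int dx\,A_1$ and the constant $G=ec$, which is the familiar
background electric field of the SM~\cite{CJS}. We set $c=0$ by a
shift of $\phi$. The reduced Hamiltonian is then
\begin{equation}
  \label{H:free}
  H_{\rm red}=\frac12\int dx\left[p^2+\phi'^2
  +\beta(\partial_x^z\phi)^2+e^2\phi^2\right].
\end{equation}
It is positive for every $\beta\ge0$, and the constraint surface
$\Pi^0=G'=0$ does not depend on $\beta$. Hence nothing discontinuous
happens at $\beta=0$.

Next, we show that the transformation~\eqref{gauge} is forced by the
duality. Replace $\frac12\int d^2x\,\cE^2$ in Eq.~\eqref{S:free} by
any nonzero real quadratic functional $S_{\rm g}[A]$ which is local,
translation invariant and independent of $e$. It may contain any
finite number of time and space derivatives. We require only that for
each $e$ the total action has some gauge symmetry
$\delta(\phi,A_0,A_1)=X\Lambda$, where $X$ is a nonzero vector of
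differential operators with constant coefficients. In particular, $X$
may depend on $e$, and $\phi$ may transform.

For modes $\ee^{-i\omega t+ikx}$, we have $\cE=-iw^TA$ with
$w=(kK,\omega)^T$ and $A=(A_0,A_1)^T$. The kernel of the total action
is
\begin{equation}
  M=\begin{pmatrix}\omega^2-k^2K&-ie\,w^T\\ ie\,w&\Gamma\end{pmatrix},
\end{equation}
where the kernel $\Gamma(\omega,k)$ of $S_{\rm g}$ is a $2\times2$
polynomial matrix, Hermitian for real $\omega$ and $k$. With the
vector $\tilde w=(\omega,-kK)^T$, which is orthogonal to $w$, its
determinant is
\begin{equation}
  \det M=(\omega^2-k^2K)\det\Gamma-e^2\,\tilde w^T\Gamma\tilde w .
\end{equation}
A gauge symmetry means $MX=0$, so that $\det M$ vanishes identically.
Since this holds for each $e$, we obtain $\det\Gamma=0$ and
$\tilde w^T\Gamma\tilde w=0$ separately. A singular Hermitian
$2\times2$ matrix is semidefinite, so the second condition implies
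$\Gamma\tilde w=0$. Thus $\Gamma=\gamma\,ww^T$ for $w\neq0$, with a
real function $\gamma$. It follows that
$k^2K^2\Gamma_{11}=\omega^2\Gamma_{00}$, so that $\omega^2$ divides
$\Gamma_{11}$, and $\gamma=\Gamma_{11}/\omega^2$ is a polynomial.
Therefore,
\begin{equation}
  \label{classification}
  S_{\rm g}=\frac12\int d^2x\;\cE\,
  \gamma(i\partial_t,-i\partial_x)\,\cE .
\end{equation}
Conversely, every action of this form is invariant under
Eq.~\eqref{gauge}.

For $w\ne0$, the equations of motion are now
\begin{equation}
  (\omega^2-k^2K)\phi+e\cE=0,\qquad e\phi+\gamma\cE=0 .
\end{equation}
Their determinant, $\gamma(\omega^2-k^2K)-e^2$, is a nonzero
polynomial. Hence any gauge transformation has
$\delta\phi=\delta\cE=0$ and $\delta A\propto\tilde w$, which is
Eq.~\eqref{gauge}. The degree of this determinant in $\omega$ is
$2+\deg_\omega\gamma$, so there is exactly one mode if and only if
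$\gamma$ contains no time derivative. In that case
$\omega^2=k^2K+e^2/\gamma(k)$, and the SM is recovered when
$\gamma\to1$ as $\beta\to0$. The action~\eqref{S:free} is the member
of this family with the fewest derivatives. The Maxwell term does not
belong to it for $\beta\neq0$, because $\Gamma_{11}=\omega^2$ requires
$\gamma=1$, and then $\Gamma_{00}=k^2K^2\ne k^2$.

This also clarifies the role of the partial duality. The substitution
$\tilde A_0=KA_0$, whose inverse is nonlocal in space, turns
Eq.~\eqref{S:free} for $z=2$ into the type II model of
Ref.~\cite{EKS}, which is also the vector model of Ref.~\cite{SK}. So
they have the same reduced Hamiltonian, and the duality fails there
because the factor $K$ has been moved from the charge density into the
potential. The two local actions differ in what a point charge is.
Adding $-\rho A_0$ to our Lagrangian changes the constraint to
$KG'=\rho$. Minimizing the energy over $\phi$ for charges $\pm Q$ at a
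distance $r$, we find for $L\to\infty$
\begin{equation}
  V(r)=Q^2\int\frac{dk}{2\pi}\,\frac{1-\cos kr}{K\,\omega_k^2},
\end{equation}
whereas the coupling $-\rho\tilde A_0$ puts $K$ in the numerator. Both
tend to the screened potential $Q^2(1-\ee^{-er})/(2e)$ of the SM.

\section{Gauged Lifshitz scalar with self-interactions}
\label{sec:int}

We now add a shift invariant interaction,
\begin{equation}
  \label{S:L:int}
  S_{\rm L}=\int d^2x\left[\frac12\dot\phi^2-\frac12\phi'K\phi'
  -U(\partial_x\phi,\dots,\partial_x^z\phi)\right].
\end{equation}
Here $U$ is any smooth, nonnegative and convex function whose
derivatives are polynomially bounded, for instance a positive multiple
of $\phi'^4$. We denote its partial derivatives by $U_i$ and $U_{ij}$.
The Noether current and its dual are
\begin{equation}
  \label{currents:int}
  J_{\rm N}^\mu[\phi]=(\dot\phi,\,-P[\phi]),\qquad
  J_{\rm S}^\mu[\phi]=(-P[\phi],\,\dot\phi),
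\end{equation}
where
\begin{equation}
  P[\phi]=K\phi'+\sum_{i=1}^z(-\partial_x)^{i-1}U_i .
\end{equation}

The analogue of the identity~\eqref{identity} now has coefficients
that depend on $\phi$. If we used them in the field strength, the
gauge field would couple to $\phi$ through more than $J_{\rm S}^\mu$.
To avoid this, we treat the electric field as an independent variable
$-e\chi$, as is done in the generalized SM of Ref.~\cite{DLS}, and we
let $\chi$ carry a copy of the source current:
\begin{align}
  S&=S_{\rm L}[\phi]-e\int d^2x\,J_{\rm S}^\mu[\phi]A_\mu
  +S_{\rm g}[A,\chi], \label{S:int}\\
  S_{\rm g}[A,\chi]&=\int d^2x\left(eJ_{\rm S}^\mu[\chi]A_\mu
  -\frac12e^2\chi^2\right). \label{S:g}
\end{align}
This action is local, and the only coupling of $\phi$ to the gauge
sector is through the exactly dual current. For $U=0$, the integrand
of $S_{\rm g}$ is $-e\chi\cE-\frac12e^2\chi^2$ up to a total
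derivative, and eliminating $\chi$ returns Eq.~\eqref{S:free}.

To find the gauge symmetry, we integrate the derivative of $P$ along
the segment from $\chi$ to $\phi$. This gives
\begin{equation}
  \label{calK}
  P[\phi]-P[\chi]=\cK\,(\phi-\chi)',\qquad
  \cK=K+\sum_{i,j=1}^z(-\partial_x)^{i-1}\,\bar U_{ij}\,
  \partial_x^{\,j-1},
\end{equation}
where $\bar U_{ij}=\int_0^1ds\,U_{ij}[\chi+s(\phi-\chi)]$. The
operator $\cK$ is symmetric, and convexity implies
$\int dx\,f\cK f\ge\int dx\,f^2$. Its leading coefficient is
$\pm(\beta+\bar U_{zz})$, which vanishes nowhere. So $\cK$ is a
self-adjoint elliptic operator without a kernel, and it is invertible
on smooth periodic functions.

The terms of Eq.~\eqref{S:int} that contain $A_\mu$ are
\begin{equation}
  \label{A:terms}
  e\int d^2x\left[(\cK A_0)(\phi-\chi)'-A_1(\dot\phi-\dot\chi)\right]
  =e\int d^2x\,(\phi-\chi)\,\cE,
\end{equation}
where now $\cE=\dot A_1-(\cK A_0)'$. Consequently, the action is
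exactly invariant under
\begin{equation}
  \label{gauge:int}
  \delta A_0=\frac1e\,\cK^{-1}\dot\Lambda,\qquad
  \delta A_1=\frac1e\Lambda',\qquad \delta\phi=\delta\chi=0 .
\end{equation}
These transformations commute with each other, since $\cK$ is
invariant. For $U=0$, the replacement $\Lambda\to K\Lambda$ brings
them to the local form~\eqref{gauge}. For a general $U$, we keep the
spatially nonlocal form~\eqref{gauge:int}.

The equations for $A_0$ and $A_1$ are $\cK(\phi-\chi)'=0$ and
$\dot\phi=\dot\chi$, so that $\phi-\chi=c$ is a constant. The
variation of $\cK$ multiplies $(\phi-\chi)'$ in Eq.~\eqref{A:terms}
and therefore drops out of the remaining equations, which are
\begin{equation}
  \partial_\mu J_{\rm N}^\mu=e\cE,\qquad \cE=-e\chi=-e(\phi-c).
\end{equation}
The anomaly keeps its form, and $J_{\rm N}^\mu$ is again the gauge
invariant part of the conserved current
$J_{\rm N}^\mu+e(-A_1,\cK A_0)$.

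The field $\chi$ does not add a degree of freedom. Its time derivative
appears only in the term $eA_1\dot\chi$, which is equivalent to
$-e\chi\dot A_1$, so that $\Pi^1=-e\chi$ is the momentum of $A_1$. In
the variables~\eqref{pG}, we have $G=e(\phi-\chi)$ and
\begin{equation}
  H_c=\int dx\left[\frac12p^2+\frac12\phi'K\phi'+U
  +\frac12(G-e\phi)^2-A_0\,\cK G'\right],
\end{equation}
where $\cK$ depends only on $\phi$ and $G$. The constraints are
$\Omega_1\equiv\Pi^0\approx0$ and $\Omega_2\equiv\cK G'\approx0$, and
the latter is equivalent to $G'\approx0$. Since $A_1$ is again absent
from $H_c$, they are first class and generate no further constraints.
The reduced phase space is the same as that of the SM, and for $c=0$
we obtain
\begin{equation}
  \label{H:int}
  H_{\rm red}=\int dx\left\{\frac12\left[p^2+\phi'^2
  +\beta(\partial_x^z\phi)^2+e^2\phi^2\right]+U\right\}\ge0 .
\end{equation}
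Thus the exact duality, the gauge invariance, the positivity and the
single degree of freedom all survive the self-interaction.

\section{Mass gap and the Schwinger limit}
\label{sec:quantum}

In an interacting theory, a smooth limit of the action does not
guarantee a smooth limit of the quantum theory. The Lifshitz term
suppresses fluctuations at distances shorter than
\begin{equation}
  \ell=\beta^{1/(2z-2)},
\end{equation}
and this suppression is lost as $\beta\to0$. We therefore need
estimates which are uniform in the UV cutoff.

We quantize Eq.~\eqref{H:int} by writing $\phi=\sum_nq_nu_n(x)$, where
the $u_n$ are the real orthonormal trigonometric functions with wave
numbers $0\le k_n\le k_{\max}$, and $u_0$ is constant. With
$\partial_n=\partial/\partial q_n$ and $\omega_n=\omega_{k_n}$, the
Hamiltonian is
\begin{equation}
  H=H_0+\cU,\qquad
  H_0=\frac12\sum_n\left(-\partial_n^2+\omega_n^2q_n^2\right),\qquad
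  \cU(q)=\int dx\,U .
\end{equation}
The function $\cU$ is convex and independent of $q_0$. This
Schr\"odinger operator has a unique normalized ground state $\psi>0$.
It is smooth and rapidly decreasing, and it is translation invariant
by uniqueness. We write $\langle\cdots\rangle$ for the expectation
value in $\psi$, and $\bar H$ for $H$ minus its ground state energy.

We use two published results. The theorem of
Pr\'ekopa~\cite{Prekopa} states that integrating a log-concave
function over some of its variables gives a log-concave function. The
inequality of Brascamp and Lieb~\cite{BL} states that, for a
probability density $\ee^{-\Phi}$ with a $C^2$ function $\Phi$ of
positive definite Hessian, the variance of a real $C^1$ function $g$
is at most the mean of
$\nabla g\cdot(\mathrm{Hess}\,\Phi)^{-1}\nabla g$.

Let $\psi_0$ be the Gaussian ground state of $H_0$. Then $\psi/\psi_0$
is log-concave, by an argument of Ref.~\cite{BL} which we repeat for
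unequal frequencies. Up to a constant factor, the operator
$\psi_0^{-1}\ee^{-\tau H_0}\psi_0$ replaces a function $g(q_n)$ by a
Gaussian average of $g(\ee^{-\tau\omega_n}q_n+y_n)$ over $y$. It
preserves log-concavity by Pr\'ekopa's theorem, and so does the
multiplication by $\ee^{-\tau\cU}$. By the Trotter formula,
$\psi_0^{-1}\ee^{-\tau\bar H}\psi_0$ is a log-concave function, and it
tends to a positive multiple of $\psi/\psi_0$ as $\tau\to\infty$.
Hence the Hessian of $-\ln\psi^2$ is at least
$\mathrm{diag}(2\omega_n)$, and
\begin{equation}
  \label{BL}
  \Var(g)\equiv\langle|g|^2\rangle-|\langle g\rangle|^2
  \le\sum_n\frac{\langle|\partial_ng|^2\rangle}{2\omega_n}.
\end{equation}

Since $\omega_n\ge e$, any state $g\psi$ satisfies
\begin{equation}
  (g\psi,\bar H\,g\psi)=\frac12\sum_n\langle|\partial_ng|^2\rangle
  \ge e\,\Var(g),
\end{equation}
so that no excitation has an energy below $e$. On the other hand,
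$q_0$ is a decoupled oscillator of frequency $e$, and $q_0\psi$ has
exactly this energy. Such a decoupling is the mechanism of Kohn's
theorem~\cite{Kohn}, and its relation to anomalies is discussed in
Ref.~\cite{SGES}. We conclude that the mass gap is
\begin{equation}
  \label{gap}
  m=e
\end{equation}
for every $z$, $\beta$, $L$, $k_{\max}$ and every interaction $U$ of
section~\ref{sec:int}, however strong.

We turn to the correlation functions. From now on, let $U$ depend only
on $\phi'$, with
\begin{equation}
  \label{b}
  0\le U_{11}\le b
\end{equation}
for a constant $b$. For a real function $f$ in the span of the $u_n$,
define $D_f=\cU(\phi+f)-\cU(\phi)$. The basic estimate is
\begin{equation}
  \label{D}
  \|D_f\psi\|\le\frac b2\|f'\|^2+\frac{b}{\sqrt{2\ell}}\|f'\|,
\end{equation}
where all norms are $L^2$ norms.

To prove it, we bound the mean and the variance of $D_f$. By Taylor's
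theorem, $D_f-\int dx\,U_1(\phi')f'$ lies between $0$ and
$\frac b2\|f'\|^2$. The mean of the subtracted integral vanishes,
because $\langle U_1(\phi'(x))\rangle$ is independent of $x$. Thus
$|\langle D_f\rangle|\le\frac b2\|f'\|^2$. Next, we have
$\partial_nD_f=\int dx\,\sigma u_n'$ with
$\sigma=U_1(\phi'+f')-U_1(\phi')$ and $|\sigma|\le b|f'|$. The
functions $u_n'/k_n$ with $k_n\ne0$ are orthonormal. Moreover,
$k^2/\omega_k\le1/\ell$, which follows from $\omega_k\ge k$ for
$k\le1/\ell$ and from $\omega_k\ge\ell^{z-1}k^z$ for $k\ge1/\ell$.
Then Eq.~\eqref{BL} and Bessel's inequality give
$\Var(D_f)\le b^2\|f'\|^2/(2\ell)$. Since
$\|D_f\psi\|\le|\langle D_f\rangle|+\Var(D_f)^{1/2}$, we obtain
Eq.~\eqref{D}.

We first apply this estimate to the time evolution of Weyl operators,
in the manner of Hepp~\cite{Hepp}. For a pair $F=(f,h)$ of real
functions with mode coefficients $f_n$ and $h_n$, let
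\begin{equation}
  W(F)=\exp\left[i\int dx\,(h\phi-fp)\right],\qquad
  |F|^2=\sum_n\left(h_n^2+\omega_n^2f_n^2\right).
\end{equation}
Then $W(F)^\dagger\phi W(F)=\phi+f$ and
$\ee^{-iH_0t}W(F)\ee^{iH_0t}=W(F_t)$, where $F_t=(f_t,\dot f_t)$ is
the classical solution of the free theory with initial data $F$. The
norm $|F_t|$ is conserved, and $\|f_t'\|\le|F|$. Using
$\bar H\psi=0$, we find
\begin{equation}
  \frac{d}{dt}\,\ee^{i\bar Ht}W(F_t)\psi
  =i\,\ee^{i\bar Ht}\,[\cU,W(F_t)]\psi
  =i\,\ee^{i\bar Ht}\,W(F_t)D_{f_t}\psi .
\end{equation}
Integrating this and using Eq.~\eqref{D}, we get
\begin{equation}
  \label{dynamic}
  \bigl\|\ee^{-i\bar Ht}W(F)\psi-W(F_t)\psi\bigr\|
  \le b\,|t|\left(\frac{|F|^2}{2}+\frac{|F|}{\sqrt{2\ell}}\right).
\end{equation}

We also need to compare the two vacua. The annihilation operators
$a_n=(\omega_nq_n+\partial_n)/\sqrt{2\omega_n}$ of $H_0$ obey the
pull-through identity familiar from constructive field
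theory~\cite{Rosen},
\begin{equation}
  (\bar H+\omega_n)\,a_n\psi
  =-\frac{1}{\sqrt{2\omega_n}}\,(\partial_n\cU)\psi,
\end{equation}
which follows by evaluating $[H,a_n]$. Taking $f=\varepsilon u_n$ and
$\varepsilon\to0$ in Eq.~\eqref{D} gives
$\|(\partial_n\cU)\psi\|\le bk_n/\sqrt{2\ell}$. Since $\bar H\ge0$, it
follows that
\begin{equation}
  \|a_n\psi\|^2\le\frac{b^2k_n^2}{4\ell\,\omega_n^3}
  \le\frac{b^2}{4e\ell}.
\end{equation}
By translation invariance, the positive matrix $(a_m\psi,a_n\psi)$ is
block diagonal, with one block of size at most two for each wave
number. Its norm is therefore at most $b^2/(2e\ell)$.

Now write $W(F)=\exp(B^\dagger-B)$, where $B=\sum_n\alpha_n^*a_n$ and
$\alpha_n=(\omega_nf_n+ih_n)/\sqrt{2\omega_n}$. We have
$|\alpha|^2\equiv\sum_n|\alpha_n|^2\le|F|^2/(2e)$, so that
$\|B\psi\|\le b|F|/(2e\sqrt\ell)$. The function
$Z(s)=\langle W(sF)\rangle$ satisfies $Z(0)=1$ and
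\begin{equation}
  \frac{dZ}{ds}+s|\alpha|^2Z
  =\bigl(B\psi,W(sF)\psi\bigr)-\bigl(\psi,W(sF)B\psi\bigr).
\end{equation}
The right-hand side is at most $2\|B\psi\|$ in modulus. Integrating
from $s=0$ to $s=1$ with the factor
$\ee^{-(1-s^2)|\alpha|^2/2}\le1$, we obtain
\begin{equation}
  \label{static}
  \left|\langle W(F)\rangle-\ee^{-|\alpha|^2/2}\right|
  \le\frac{b\,|F|}{e\sqrt\ell},
\end{equation}
where $\ee^{-|\alpha|^2/2}$ is the expectation value for $U=0$.

The correlations of the electric field $\cE=-e\phi$ at arbitrary times
are encoded in
\begin{equation}
  \label{C}
  C=\bigl\langle \ee^{i\phi(t_1,h_1)}\cdots
  \ee^{i\phi(t_N,h_N)}\bigr\rangle,\qquad
  \phi(t,h)=\int dx\,h(x)\,\ee^{iHt}\phi(x)\ee^{-iHt},
\end{equation}
with smooth real test functions $h_j$. Let us define
\begin{equation}
  T=\sum_{j=1}^{N-1}|t_j-t_{j+1}|,\qquad
  R=\sum_{j=1}^N\|h_j\|,\qquad
  R_z=\sum_{j=1}^N\|\partial_x^{z-1}h_j\| .
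\end{equation}
The projection of $h_j$ onto the retained modes can only decrease
these norms. With $W_j=W(0,h_j)$, we have
\begin{equation}
  C=\bigl(\psi,W_1\ee^{-i\bar H(t_1-t_2)}W_2\cdots
  \ee^{-i\bar H(t_{N-1}-t_N)}W_N\psi\bigr).
\end{equation}
Starting from the right, we replace each time evolution by the free
one, using Eq.~\eqref{dynamic}, and merge the adjacent Weyl operators.
At each stage the state is $W(F)\psi$ with $|F|\le R$, times a phase
which does not depend on $U$. The errors add, because all the
operators are unitary. At the last stage we use Eq.~\eqref{static}.
For $U=0$ the same steps are exact and give the free correlation
function $C_0$. Hence
\begin{equation}
  \label{C:C0}
  |C-C_0|\le\frac12bTR^2
  +\left(T+\frac1e\right)\frac{bR}{\sqrt\ell}.
\end{equation}

It remains to compare $C_0$ with the SM. We have
\begin{equation}
  C_0=\exp\Bigl(-\frac12\sum_j\Delta_{jj}-\sum_{i<j}\Delta_{ij}\Bigr),
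  \qquad
  \Delta_{ij}=\sum_nh_{i,n}h_{j,n}\,
  \frac{\ee^{-i\omega_n(t_i-t_j)}}{2\omega_n}.
\end{equation}
The correlation function $C_{\rm SM}$ of the SM, with the same $L$ and
$k_{\max}$, is obtained by replacing $\omega_n$ by
$\nu_n=\sqrt{e^2+k_n^2}$. For $\omega\ge\nu_n$ and $|t|\le T$, the
derivative of $\ee^{-i\omega t}/(2\omega)$ with respect to $\omega$ is
at most $(T+1/e)/(2\nu_n)$ in modulus, while
$\omega_n-\nu_n\le\beta k_n^{2z}/(2\nu_n)$. By $\nu_n\ge k_n$ and the
Cauchy-Schwarz inequality, $\Delta_{ij}$ changes by at most
$\frac\beta4(T+1/e)\|\partial_x^{z-1}h_i\|\,\|\partial_x^{z-1}h_j\|$.
Both exponents have nonpositive real parts, so $|C_0-C_{\rm SM}|$ does
not exceed the modulus of their difference. Together with
Eq.~\eqref{C:C0}, this gives
\begin{equation}
  \label{main}
  |C-C_{\rm SM}|\le\frac12bTR^2+\left(T+\frac1e\right)
  \left(\frac{bR}{\sqrt\ell}+\frac{\beta R_z^2}{8}\right).
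\end{equation}

The right-hand side contains neither $L$ nor $k_{\max}$. So all the
correlation functions~\eqref{C} converge to those of the SM as
$\beta\to0$, uniformly in the volume and in the cutoff, provided that
$b/\sqrt\ell\to0$. In particular, suppose that the interaction is
proportional to $\beta$, like the Lifshitz term itself. An example, in
fixed units, is $U=\beta(\sqrt{1+\phi'^2}-1)$. Then $b=O(\beta)$, and
\begin{equation}
  |C-C_{\rm SM}|=O\bigl(\beta^{\,1-1/(4z-4)}\bigr),
\end{equation}
which is $O(\beta^{3/4})$ for $z=2$. For the free
model~\eqref{S:free}, the difference is $O(\beta)$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that a gauged Lifshitz scalar can satisfy the exact
duality between the source current and the Noether current and still
be continuously connected to the SM. The extra degree of freedom and
the lower bound on $\beta$ found in Ref.~\cite{EKS} are not
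consequences of the duality. They disappear when the gauge
transformation is matched to the conservation law~\eqref{identity} of
the dual current. For the free scalar, this transformation is the only
possible one within the class of section~\ref{sec:free}, and the
allowed gauge field actions are given by Eq.~\eqref{classification}.
The action~\eqref{S:int} extends the construction to convex derivative
interactions for every $z\ge2$. Its mass gap is exactly $e$, and for
the interactions~\eqref{b} its distance from the SM is bounded
nonperturbatively by Eq.~\eqref{main}.

These results have some limitations. The interacting action is local,
but we have written its gauge transformation with the inverse of a
spatial differential operator. The quantum statements refer to the
reduced phase space with a mode cutoff. Every limit point of the
correlation functions as $k_{\max}\to\infty$ or $L\to\infty$ obeys
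Eq.~\eqref{main}, but we have not proved that the limit point is
unique at fixed $\beta$. For interactions such as $\phi'^4$, we have
established the gap~\eqref{gap} but not the uniform SM limit.
Nonconvex interactions, which can favor spatially modulated ground
states, lie outside our analysis.

\end{document}
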